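\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\Sodd}{S_{\mathrm{odd}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Voros symbols as cluster coordinates,\\ without connection formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a complete saddle-free quadratic differential, Allegretti identified the Fock-Goncharov coordinates of the associated Schr\"odinger equation with the Borel sums of its Voros symbols. We give a short proof of this theorem. It includes a proof of Borel summability, and it uses neither connection formulas nor WKB solutions normalized at zeros or poles.
\end{abstract}

\tableofcontents

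\section{Introduction}

\subsection{Voros symbols and Fock-Goncharov coordinates}

The exact WKB method of Voros~\cite{Voros} studies the Schr\"odinger equation
\begin{equation}
\label{eqn:schrodinger}
\hbar^2y''(z)=Q(z)y(z)
\end{equation}
by solving it in divergent series in~$\hbar$ and then resumming. On a compact Riemann surface, the role of the potential is played by a meromorphic quadratic differential $\phi=Q(z)dz^{\otimes2}$. The trajectories of a generic $\phi$ determine a triangulation, called the \emph{WKB triangulation}, and each of its arcs~$j$ carries two invariants of the equation.

The first is the \emph{Voros symbol} $e^{V_{\gamma_j}}$, a formal series built from periods along a cycle $\gamma_j$ in the Riemann surface of~$\sqrt{\phi}$. The second is the \emph{Fock-Goncharov coordinate} $X_j$~\cite{FG}, the cross ratio of four true solutions singled out by their behavior at the poles. Gaiotto, Moore, and Neitzke~\cite{GMN} related the asymptotics of such cross ratios to periods, and Iwaki and Nakanishi~\cite{IN} found that Voros symbols jump by cluster transformations. Allegretti~\cite{A} then proved that the second invariant is the Borel sum of the first.

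\subsection{The main theorem}

Let $\mathcal{P}(\hbar)$ be the meromorphic projective structure defined by~\eqref{eqn:schrodinger}, and let $F(\mathcal{P}(\hbar))$ be its framed monodromy local system~\cite{AB}. The definitions are recalled below. Write $\mathbb{H}(\varepsilon)$ for the half disk $\{|\hbar|<\varepsilon,\ \Re(\hbar)>0\}$.

\begin{theorem}[\cite{A}, Theorem~1.3]
\label{thm:main}
Suppose $\phi$ is a signed and marked GMN differential which is complete and saddle-free. Then there is an $\varepsilon>0$ with the following properties.
\begin{enumerate}
\item Every Fock-Goncharov coordinate $X_j$ of the signed WKB triangulation is well defined at $F(\mathcal{P}(\hbar))$ whenever $\hbar\in\mathbb{H}(\varepsilon)$.
\item The Voros symbol $e^{V_{\gamma_j}}$ is Borel summable, its Borel sum is a holomorphic map $\mathbb{H}(\varepsilon)\to\mathbb{C}^*$, and $X_j(F(\mathcal{P}(\hbar)))=\mathcal{S}[e^{V_{\gamma_j}}](\hbar)$ on $\mathbb{H}(\varepsilon)$.
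\end{enumerate}
\end{theorem}

The proof in~\cite{A} works with WKB solutions normalized at the poles and imports three results. One is the Borel summability of these solutions, which requires control of Borel transforms all the way into the poles. Another is the Voros connection formula across a trajectory issuing from a zero, whose usual justification is a Borel summable transformation to the Airy equation~\cite{AKT,KK}. The last expresses the Voros symbols of cycles through those of paths joining poles~\cite{IN}.

Our proof keeps only a local form of the first result, which we prove in half a page, and drops the other two. The idea is to represent the cycle by the boundary of the quadrilateral around~$j$ with its four corners cut off. We divide this compact loop into four pieces, one for each corner. Along each piece, one formal solution of the Riccati equation is Borel summable, and its sum is the logarithmic derivative of the solution attached to that corner. Each Wronskian in the cross ratio is evaluated at the point where two pieces meet. No Borel sum is ever continued across a curve where it jumps, and the theorem reduces to a one-line cancellation of formal series.

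\subsection{Relation to earlier work}

The closest earlier account is that of Hollands and Neitzke~\cite{HN}, building on~\cite{GMN}. They point out that each resummed Riccati solution jumps on only one of the two types of Stokes curves, that the resulting solutions can be characterized by decay or by monodromy, and that Voros symbols are products of Wronskians. They take summability as an input. Our argument is a complete and economical implementation of this picture. Cross ratios of subdominant solutions were computed in the WKB approximation by Masoero~\cite{Masoero} (see also the appendix of~\cite{BM}), and Kuwagaki~\cite{Kuwagaki} compared the two invariants using sheaf quantization.

Borel summability of WKB series is due to Dunster, Lutz, and Sch\"afke~\cite{DLS}, Koike and Sch\"afke (see Section~1.2.3 of~\cite{Iwaki}), Nemes~\cite{Nemes}, and Nikolaev~\cite{N1,N2}. Proposition~\ref{prop:riccati} is a special case of these results, and we claim no novelty for it. We prove it by the successive approximations of Koike-Sch\"afke and Nikolaev, in a gauge where the linear term is absent. In this gauge the Borel transform is Simon's $A$-amplitude~\cite{Simon}, which Gesztesy and Simon~\cite{GS} estimated for bounded real potentials.

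We quote no theorem of exact WKB analysis. Beyond basic complex analysis and the Frobenius method, we use only facts needed to state Theorem~\ref{thm:main}: uniformization, the structure of trajectories, and the existence of subdominant solutions.

\subsection{Organization}

Section~\ref{sec:WKB} sets up the formal series. Section~\ref{sec:trajectories} describes the loop attached to an arc and the flat geometry along a trajectory. Section~\ref{sec:Borel} proves summability for the Riccati equation, and Section~\ref{sec:framed} recalls the framing and the coordinates. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Background on WKB analysis}
\label{sec:WKB}

\subsection{The equation on the universal cover}

Throughout, $\phi$ is a \emph{complete GMN differential} on a compact connected Riemann surface~$S$. This means that $\phi$ has at least one zero and one pole, that its zeros are simple, and that its poles have order at least two.

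Let $S^*$ be the complement of the poles. Its universal cover $\mathcal{U}$ is the plane or the upper half plane. The standard coordinate $z$ on $\mathcal{U}$ defines the uniformizing projective structure $\mathcal{P}$ of~$S^*$, and $\phi$ pulls back to $Q(z)dz^{\otimes2}$ with $Q$ holomorphic. The charts of
\[
\mathcal{P}(\hbar)=\mathcal{P}+\hbar^{-2}\phi
\]
are the ratios of independent solutions of~\eqref{eqn:schrodinger} on~$\mathcal{U}$. In another local coordinate~$t$, a solution $y$ is represented by $y^{[t]}=y\cdot(dt/dz)^{1/2}$, which satisfies
\begin{equation}
\label{eqn:change}
\frac{d^2y^{[t]}}{dt^2}=\left(\frac{1}{\hbar^2}\frac{\phi}{dt^{\otimes2}}-\frac12\{z,t\}\right)y^{[t]}.
\end{equation}
Here $\{z,t\}$ is the Schwarzian derivative.

Suppose $t$ is centered at a pole. If $S^*\not\cong\mathbb{C}$, then near this pole $z$ is a M\"obius transform of the logarithm of a local coordinate, so
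\begin{equation}
\label{eqn:cusp}
\{z,t\}=\tfrac12t^{-2}+O(t^{-1}).
\end{equation}
If $S^*\cong\mathbb{C}$, then $\{z,t\}$ is holomorphic at the pole, which has order at least five.

\subsection{Voros symbols}

Choose a local branch of $\sqrt{Q}$ away from the zeros. Comparing powers of $\hbar$ shows that the Riccati equation $s'+s^2=\hbar^{-2}Q$ has exactly one formal solution $S^{(\pm)}=\sum_{n\geq-1}\hbar^nS_n^{(\pm)}(z)$ with $S_{-1}^{(\pm)}=\pm\sqrt{Q}$. Put $\Sodd=\frac12(S^{(+)}-S^{(-)})$. The difference of the two Riccati equations reads $\Sodd'+(S^{(+)}+S^{(-)})\Sodd=0$, and hence
\begin{equation}
\label{eqn:oddeven}
S^{(\pm)}=\pm\Sodd-\frac{g'}{g},\qquad g=(\hbar\Sodd)^{1/2}=Q^{1/4}\bigl(1+O(\hbar)\bigr).
\end{equation}
The last factor is a formal power series which depends only on the branch of~$\sqrt{Q}$.

A change of coordinate adds the same 1-form to both $S^{(\pm)}dz$. Thus $\Sodd\,dz$ is a well defined formal 1-form on the \emph{spectral cover}, the double cover of $S$ defined by $\sqrt\phi$, away from the preimages of the zeros and poles. It changes sign under the covering involution.

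\begin{definition}
The \emph{Voros symbol} of a cycle $\gamma$ in this punctured cover is $e^{V_\gamma}$, where $V_\gamma=\oint_\gamma\Sodd\,dz$ is computed term by term.
\end{definition}

\section{Trajectories of quadratic differentials}
\label{sec:trajectories}

\subsection{The WKB triangulation}

A \emph{flat coordinate} is a local coordinate $w$ with $\phi=dw^{\otimes2}$, and a \emph{trajectory} is a maximal curve on which $\Im(w)$ is constant. We assume that $\phi$ is \emph{saddle-free}: no trajectory has a zero at both ends. We recall the standard description of the trajectories in this case (\cite{Strebel}, Sections~6--11; \cite{GMN}, Section~6; \cite{BS}, Sections~3 and~10).

No trajectory is closed or recurrent, and each end of a trajectory tends to a zero or to a \emph{marked point}. There are two kinds of marked points.
\begin{enumerate}
\item A double pole is a marked point, called a \emph{puncture}. In a suitable local coordinate, $\phi=\rho^2t^{-2}dt^{\otimes2}$. Since there are no closed trajectories, $\Re(\rho)\neq0$. We always take $\Re(\rho)>0$.
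\item A pole of order $m\geq3$ gives $m-2$ marked points, the tangent directions along which trajectories approach it. For each of them there are a local coordinate~$t$, a branch $\zeta$ of $t^{1-m/2}$, and a constant $b$ such that $\phi=(d\zeta+b\,d\zeta/\zeta)^{\otimes2}$ and the direction is $\arg\zeta=0$.
\end{enumerate}
So on a trajectory entering a marked point, the flat coordinate whose real part increases toward the pole is, up to an additive constant,
\begin{equation}
\label{eqn:normalform}
w=-\rho\log t\qquad\text{or}\qquad w=\zeta+b\log\zeta.
\end{equation}

The trajectories issuing from the zeros cut $S$ into finitely many horizontal strips and half planes. Choose one trajectory inside each. Those in the strips are the \emph{arcs} of the WKB triangulation, and those in the half planes represent its boundary segments. Each triangle contains exactly one zero. The three trajectories from this zero run to the three corners and cut the triangle into three horizontal strips. In particular, near a corner the triangle is a horizontal half strip, all of whose leaves run into that corner.

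We lift the triangulation to $\mathcal{U}$, where no triangle is self-folded. The lifts of the marked points are the ideal vertices of the lifted triangulation, and we call them simply \emph{vertices}.

\subsection{The loop associated to an arc}
\label{sec:loop}

A lift of an arc $j$ is the diagonal of a quadrilateral in~$\mathcal{U}$. Label its vertices $c_1,\dots,c_4$ counterclockwise, with the diagonal joining $c_1$ to~$c_3$, and read indices modulo~4. Near each vertex the quadrilateral is a horizontal half strip, which we cut off along a vertical segment. Let $\alpha$ be the counterclockwise boundary of the remaining compact octagon. It encloses exactly two zeros of~$Q$. Choose a point $x_i$ of $\alpha$ on the side $c_ic_{i+1}$, and let $\alpha_i$ be the part of $\alpha$ from $x_{i-1}$ to~$x_i$.
\[
\begin{tikzpicture}[scale=1.05]
\draw[gray] (0,2)--(-3,0)--(0,-2)--(3,0)--cycle;
\draw[gray] (0,2)--(0,-2);
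\draw[dashed] (0,2)--(-1,0)--(0,-2) (-1,0)--(-3,0);
\draw[dashed] (0,2)--(1,0)--(0,-2) (1,0)--(3,0);
\node at (-1,0) {$\times$}; \node at (1,0) {$\times$};
\draw[very thick,->] (1.5,1)--(0.75,1.5)--(-0.75,1.5)--(-1.5,1);
\draw[very thick,->] (-1.5,1)--(-2.25,0.5)--(-2.25,-0.5)--(-1.5,-1);
\draw[very thick,->] (-1.5,-1)--(-0.75,-1.5)--(0.75,-1.5)--(1.5,-1);
\draw[very thick,->] (1.5,-1)--(2.25,-0.5)--(2.25,0.5)--(1.5,1);
\node[above] at (0,2) {$c_1$}; \node[left] at (-3,0) {$c_2$};
\node[below] at (0,-2) {$c_3$}; \node[right] at (3,0) {$c_4$};
\node[above left] at (-1.5,1) {$x_1$}; \node[below left] at (-1.5,-1) {$x_2$};
\node[below right] at (1.5,-1) {$x_3$}; \node[above right] at (1.5,1) {$x_4=x_0$};
\node[right] at (0,0) {$j$};
\end{tikzpicture}
\]
From every point of $\alpha_i$ a half trajectory runs to~$c_i$, and its direction varies continuously along~$\alpha_i$. At $x_i$ the directions toward $c_i$ and $c_{i+1}$ are opposite. There is therefore a single-valued branch of $\sqrt{Q}$ along $\alpha$ with the following property:
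\begin{equation}
\label{eqn:branch}
\text{from $\alpha_i$ toward $c_i$, $\ \Re\textstyle\int\sqrt{Q}\,dz$ decreases for odd $i$ and increases for even $i$.}
\end{equation}
With this branch, $\alpha$ defines a cycle $\sigma_j$ in the spectral cover.

\begin{definition}
\label{def:cycle}
If $j$ is the interior edge of a self-folded triangle with encircling arc~$k$, set $\gamma_j=\sigma_j+\sigma_k$. For every other arc, set $\gamma_j=\sigma_j$.
\end{definition}

These are the cycles specified by pictures in Section~3.4 of~\cite{A}, modulo classes fixed by the covering involution, on which $V_\gamma$ vanishes. In the self-folded case, the cycle pictured there surrounds a path between two zeros which passes the puncture on the side opposite to~$\sigma_k$. That path deforms to a crossing of the strip of $k$ followed by a crossing of the strip of~$j$, which accounts for the sum.

\subsection{Flat wedges}

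For $0<\delta\leq\pi/4$, consider the open wedge
\[
\Omega_\delta=\{-\delta+re^{i\theta}:r>0,\ |\theta|<\delta\}.
\]
It is convex, contains $0$, and is preserved by adding $re^{i\theta}$ with $r\geq0$ and $|\theta|\leq\delta$.

\begin{lemma}
\label{lem:wedge}
Let $\ell$ be a half trajectory from a point $x\in\mathcal{U}$ with $Q(x)\neq0$ to a vertex. Let $w$ be the flat coordinate which vanishes at $x$ and is positive on~$\ell$. Then for some~$\delta$:
\begin{enumerate}
\item The inverse function $z(w)$ extends to a holomorphic map $\Omega_\delta\to\mathcal{U}$.
\item As $w\to\infty$ in $\Omega_\delta$, its projection to $S$ tends to the pole, with $t=\text{const}\cdot e^{-w/\rho}$ or $\zeta/w\to1$, according to the kind of marked point.
\item The function $q(w)=-\frac12\{z,w\}$ is holomorphic and bounded on $\Omega_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can invert~\eqref{eqn:normalform} on a region $\{|w|>R,\ |\arg w|<\eta\}$ so that part~2 holds there and the real points describe the tail of~$\ell$. At a puncture this is explicit. In the other case, $\zeta$ is the unique fixed point of the contraction $\zeta\mapsto w+\text{const}-b\log\zeta$ of the disk $|\zeta-w|\leq|w|/2$. Since $\ell$ contains no zero, $z(w)$ also continues to a neighborhood of the segment $[0,2R]$. For small $\delta$ these two regions cover the closure of~$\Omega_\delta$. We get a map $\Omega_\delta\to S^*$, which lifts to $\mathcal{U}$ because $\Omega_\delta$ is simply connected.

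The identity $Q(z(w))z'(w)^2=1$ shows that $z'\neq0$, so $q$ is holomorphic. It remains to bound $q$ for large~$w$. At a pole of order $m\geq2$, the function $(dw/dt)^2$ is $t^{-m}$ times a unit, so $\{w,t\}=O(t^{-2})$. We saw that $\{z,t\}=O(t^{-2})$ too. The chain rule gives
\[
\{z,w\}=\bigl(\{z,t\}-\{w,t\}\bigr)(dt/dw)^2=O(t^{m-2}).\qedhere
\]
\end{proof}

\section{Borel resummation}
\label{sec:Borel}

\subsection{Summable series}

\begin{definition}
A formal power series $f=\sum_{n\geq0}f_n\hbar^n$ is \emph{summable} if its Borel transform $f_B(\xi)=\sum_{n\geq1}f_n\xi^{n-1}/(n-1)!$ converges near $0$ and extends holomorphically to some $\Omega_\delta$ with $|f_B(\xi)|\leq Be^{K|\xi|}$ for constants $B,K>0$. Its \emph{Borel sum} is
\[
\mathcal{S}[f](\hbar)=f_0+\int_0^{e^{i\theta}\infty}e^{-\xi/\hbar}f_B(\xi)\,d\xi,
\]
where $\theta\in[-\delta,\delta]$ is any angle with $\Re(e^{i\theta}/\hbar)>K$. For $a\in\mathbb{C}$ and $n\in\mathbb{Z}$, we also call $e^{a/\hbar}\hbar^nf$ summable, with sum $e^{a/\hbar}\hbar^n\mathcal{S}[f]$.
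\end{definition}

By Cauchy's theorem the integral does not depend on~$\theta$. A summable series is Borel summable in the sense of~\cite{IN,A}. The choice $\theta=0$ gives the usual Borel sum, and the other angles give its analytic continuation. If $\Re(\hbar)>0$, then one of the angles $\theta=\pm\delta$ satisfies
\begin{equation}
\label{eqn:angle}
\Re(e^{i\theta}/\hbar)\geq|\hbar|^{-1}\sin\delta.
\end{equation}
Hence $\mathcal{S}[f]$ is holomorphic on a whole half disk $\mathbb{H}(\varepsilon)$, where it equals $f_0+O(\hbar)$.

Summability is preserved by products, by exponentials of power series, and by reciprocals of power series with $f_0\neq0$. Moreover $\mathcal{S}$ commutes with these operations after shrinking~$\varepsilon$. To see these standard facts, note that on series without constant term the product corresponds to the convolution $(f_B*h_B)(\xi)=\int_0^\xi f_B(s)h_B(\xi-s)\,ds$. The bound $|f_B^{*n}(\xi)|\leq B^ne^{K|\xi|}|\xi|^{n-1}/(n-1)!$ then allows us to substitute $f-f_0$ into any convergent power series and to take the Laplace transform term by term.

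A series depending on $z$ is \emph{uniformly summable} on an open set if $f_B$ is jointly holomorphic in $(z,\xi)$ and $\delta,B,K$ do not depend on~$z$. If this holds near each point of a compact path, then the integral along the path is summable, and it commutes with $\mathcal{S}$ by Fubini's theorem.

\subsection{Summability for the Riccati equation}

\begin{proposition}
\label{prop:riccati}
Let $q$ be holomorphic on $\Omega=\Omega_\delta$ with $|q|\leq M$. Then the unique formal solution $u=\sum_{n\geq1}u_n(w)\hbar^n$ of
\begin{equation}
\label{eqn:riccati}
\frac{2}{\hbar}u-\frac{du}{dw}=q-u^2
\end{equation}
is uniformly summable near each point of~$\Omega$. For some $\varepsilon>0$ and all $\hbar\in\mathbb{H}(\varepsilon)$, its sum solves~\eqref{eqn:riccati} on $\Omega$ and satisfies $|\mathcal{S}[u]|\leq1$ there.
\end{proposition}

\begin{proof}
On the set of $(w,\xi)$ with $w\in\Omega$ and $w+\xi\in\Omega$, define
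\[
A_0(w,\xi)=q(w+\xi),\qquad A_n(w,\xi)=-\sum_{k+l=n-1}\int_0^\xi(A_k*A_l)(w+\xi-\tau,\tau)\,d\tau.
\]
The convolution is in the second variable, and all integrals are along straight segments. Since $\Omega$ is convex, these functions are well defined and holomorphic. The convolution of $r^a/a!$ and $r^b/b!$ is $r^{a+b+1}/(a+b+1)!$, so by induction
\[
|A_n(w,\xi)|\leq C_nM^{n+1}\frac{|\xi|^{2n}}{(2n)!},\qquad C_0=1,\quad C_n=\sum_{k+l=n-1}C_kC_l.
\]
The $C_n$ are the Catalan numbers, and $C_n\leq4^n$. Thus $A=\sum_nA_n$ is holomorphic, and
\[
|A(w,\xi)|\leq Me^{2\sqrt{M}|\xi|},\qquad A(w,0)=q(w),\qquad(\partial_\xi-\partial_w)A=-A*A.
\]

For $\hbar\in\mathbb{H}(\varepsilon)$, choose $\theta$ as in~\eqref{eqn:angle} and set
\[
v(w)=\int_0^{e^{i\theta}\infty}e^{-2\xi/\hbar}A(w,\xi)\,d\xi.
\]
If $\varepsilon$ is small, then $|v|\leq\frac{M}{2}(|\hbar|^{-1}\sin\delta-\sqrt{M})^{-1}\leq1$ on~$\Omega$. This Laplace transform sends $A*A$ to $v^2$, $\partial_wA$ to $v'$, and, by integration by parts, $\partial_\xi A$ to $2v/\hbar-q$. (Cauchy's estimate in $w$ bounds $\partial_wA$, and the equation for $A$ then bounds $\partial_\xi A$.) So $v$ solves~\eqref{eqn:riccati}.

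The same three rules hold for the termwise transform of the Taylor series of $A$ in~$\xi$. This transform is therefore the formal solution~$u$. In other words $u_B(w,\xi)=\frac12A(w,\xi/2)$, which proves the summability and gives $\mathcal{S}[u]=v$.
\end{proof}

\section{Framed local systems}
\label{sec:framed}

\subsection{The framing}

We unwind the definitions of~\cite{AB,A} for $\Re(\hbar)>0$. The local system of $\mathcal{P}(\hbar)$ is the projectivized space of solutions of~\eqref{eqn:schrodinger}. A framing picks a line of solutions near each marked point. By analytic continuation, it assigns to each vertex $c$ a line of solutions on~$\mathcal{U}$. We write $L_c(\hbar)$ for the lines that enter the coordinates of the signed WKB triangulation.

First let $c$ lie over a pole of order $m\geq3$. The marking of $\mathcal{P}(\hbar)$ is transported from $\hbar=1$ through the right half plane, so the direction $\arg\zeta=0$ moves to $\arg\zeta=\arg\hbar$. The line $L_c(\hbar)$ consists of the \emph{subdominant} solutions, those $f$ for which
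\begin{equation}
\label{eqn:subdominant}
f^{[t]}\to0\quad\text{as $t\to0$ in closed subsectors of }|\arg\zeta-\arg\hbar|<\pi/2.
\end{equation}
It is classical that these solutions form a line (see~\cite{AB}, Theorem~5.2).

Next let $c$ lie over a puncture~$p$. A \emph{signing} of $\phi$ is a choice of residue $r_p=4\pi i\,\epsilon(p)\rho$ with $\epsilon(p)=\pm1$, and the signed WKB triangulation carries these signs~$\epsilon(p)$. The framing of $F(\mathcal{P}(\hbar))$ at $p$ is the eigenline of the local monodromy with eigenvalue $-e^{r_p/2\hbar}$. The coordinates of a signed triangulation are computed after switching to the other eigenline wherever $\epsilon(p)=-1$. The two signs cancel, so $L_c(\hbar)$ is the eigenline with eigenvalue $-e^{2\pi i\rho/\hbar}$ for either signing.

By~\eqref{eqn:change} and~\eqref{eqn:cusp}, the exponents at $p$ are $\frac12\pm\rho/\hbar$. As $\rho$ and $\hbar$ have positive real parts, $2\rho/\hbar$ is never a negative integer. The Frobenius method therefore gives a solution
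\begin{equation}
\label{eqn:frobenius}
f^{[t]}=t^{1/2+\rho/\hbar}(1+a_1t+a_2t^2+\cdots)
\end{equation}
which is holomorphic in~$\hbar$. It spans $L_c(\hbar)$ whenever the local monodromy is not scalar. The monodromy can be scalar only at isolated values of~$\hbar$, where $\mathcal{P}(\hbar)$ has an apparent singularity. At such values the framing is defined by continuity, as in Section~7.3 of~\cite{A}. Thus \eqref{eqn:frobenius} spans $L_c(\hbar)$ for all $\Re(\hbar)>0$.

\subsection{Fock-Goncharov coordinates}

The Wronskian $W(f,h)=fh'-f'h$ is a volume form on the space of solutions. Given an arc~$j$, take $c_1,\dots,c_4$ as in Section~\ref{sec:loop}, choose nonzero $y_i\in L_{c_i}(\hbar)$, and put $W_i=W(y_i,y_{i+1})$. When these four numbers are nonzero, we have the cross ratio
\begin{equation}
\label{eqn:crossratio}
Y_j=\frac{W(y_1,y_2)\,W(y_3,y_4)}{W(y_2,y_3)\,W(y_1,y_4)}=-\frac{W_1W_3}{W_2W_4}\in\mathbb{C}^*.
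\end{equation}

\begin{definition}
\label{def:coordinate}
If $j$ is the interior edge of a self-folded triangle with encircling arc~$k$, its \emph{Fock-Goncharov coordinate} is $X_j=Y_jY_k$. For every other arc it is $X_j=Y_j$.
\end{definition}

\section{Voros symbols as cross ratios}
\label{sec:proof}

\subsection{Logarithmic derivatives of the framing}

The next statement concerns only one half of the trajectory through~$x$. The other half may end at a zero, and this is why no connection formula is needed.

\begin{proposition}
\label{prop:framing}
Let $x\in\mathcal{U}$ with $Q(x)\neq0$, and fix a branch of $\sqrt{Q}$ at $x$ and a sign~$\pm$. Suppose the half trajectory from $x$ along which $\pm\Re\int\sqrt{Q}\,dz$ decreases ends at a vertex~$c$. Then $S^{(\pm)}$ is uniformly summable on a neighborhood $N$ of~$x$. For some $\varepsilon>0$ and all $\hbar\in\mathbb{H}(\varepsilon)$, any nonzero $f\in L_c(\hbar)$ has no zeros on $N$ and satisfies
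\[
f'/f=\mathcal{S}[S^{(\pm)}]\quad\text{on }N.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:wedge} to this half trajectory, so that $dw/dz=\mp\sqrt{Q}$. In the coordinate~$w$, equation~\eqref{eqn:change} becomes
\begin{equation}
\label{eqn:flat}
d^2\Psi/dw^2=(\hbar^{-2}+q)\Psi
\end{equation}
with $q$ bounded on $\Omega_\delta$. Equation~\eqref{eqn:riccati} says exactly that $-(\hbar^{-1}+u)$ solves the Riccati equation of~\eqref{eqn:flat}. Returning to the coordinate $z$ and using the uniqueness of formal solutions, we find
\begin{equation}
\label{eqn:Sfromu}
S^{(\pm)}=\pm\sqrt{Q}\,(\hbar^{-1}+u)-\frac{Q'}{4Q}.
\end{equation}
By Proposition~\ref{prop:riccati}, this is uniformly summable near~$x$, and for $\hbar\in\mathbb{H}(\varepsilon)$ the function
\[
\Psi(w)=\exp\left(-\int_0^w\bigl(\hbar^{-1}+\mathcal{S}[u]\bigr)\,dw\right)
\]
solves~\eqref{eqn:flat} on $\Omega_\delta$. Take $\varepsilon<\sin\delta$, and choose $\theta$ as in~\eqref{eqn:angle}. Since $|\mathcal{S}[u]|\leq1$, both $\Psi$ and $\Psi'$ decay exponentially along the ray $w=re^{i\theta}$.

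On the same ray, $f^{[w]}=f^{[t]}(dw/dt)^{1/2}$ grows at most polynomially. Indeed, at a puncture it is a constant times $e^{-w/\hbar}(1+o(1))$ by~\eqref{eqn:frobenius}, so it is bounded. At a pole of order $m\geq3$ we have $\arg\zeta\to\theta$ and $|\theta-\arg\hbar|<\pi/2$. Hence $f^{[t]}\to0$ by~\eqref{eqn:subdominant}, while $dw/dt=O(|w|^{m/(m-2)})$. By~\eqref{eqn:flat}, the second derivative of $f^{[w]}$ also grows at most polynomially. So does the first derivative, by Taylor's formula on unit segments of the ray.

The Wronskian of $f^{[w]}$ and $\Psi$ is constant and tends to zero along the ray, so it vanishes. Therefore $f$ is a nonzero multiple of $Q^{-1/4}\Psi$ near~$x$. Its logarithmic derivative is the Borel sum of~\eqref{eqn:Sfromu}.
\end{proof}

\subsection{Calculation of the cross ratio}

\begin{proposition}
\label{prop:crossratio}
For every arc $j$, the symbol $e^{V_{\sigma_j}}$ is summable. On some $\mathbb{H}(\varepsilon)$, the four Wronskians $W_i$ are nonzero and $Y_j=\mathcal{S}[e^{V_{\sigma_j}}]$.
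\end{proposition}

\begin{proof}
Use the branch~\eqref{eqn:branch}, and read upper signs for odd $i$ and lower signs for even~$i$. Proposition~\ref{prop:framing} applies to $S^{(\pm)}$ at every point of~$\alpha_i$, with vertex~$c_i$. By compactness, one $\varepsilon$ serves for all points of the four paths. So $y_i$ has no zeros on $\alpha_i$, and $y_i'/y_i=\mathcal{S}[S^{(\pm)}]$ there.

Scale $y_i$ so that $y_i(x_{i-1})=1$. Evaluating $W_i$ at $x_i$, where $y_{i+1}=1$, gives
\[
W_i=\left(\frac{y_{i+1}'}{y_{i+1}}-\frac{y_i'}{y_i}\right)(x_i)\cdot\exp\int_{\alpha_i}\frac{y_i'}{y_i}\,dz.
\]
This is the Borel sum of the summable series
\[
\widehat{W}_i=\mp2\Sodd(x_i)\exp\int_{\alpha_i}S^{(\pm)}dz.
\]
Each $\widehat{W}_i$ has the form $e^{a/\hbar}\hbar^{-1}$ times a power series with nonzero constant term. After shrinking $\varepsilon$, it follows that $W_i\neq0$ and, by~\eqref{eqn:crossratio}, that $Y_j$ is the Borel sum of the summable series $-\widehat{W}_1\widehat{W}_3/(\widehat{W}_2\widehat{W}_4)$.

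It remains to compute this formal series. Continue $g=(\hbar\Sodd)^{1/2}$ once around~$\alpha$, starting with a value $g_0$ at~$x_0$, and let $g_i$ be its value at the end of~$\alpha_i$ for $i=1,\dots,4$. Since $\alpha$ encloses two simple zeros, $Q^{1/4}$ changes sign around~$\alpha$, and so $g_4=-g_0$. By~\eqref{eqn:oddeven},
\[
\widehat{W}_i=\mp\frac{2}{\hbar}\,g_{i-1}g_i\exp\left(\pm\int_{\alpha_i}\Sodd\,dz\right).
\]
Hence
\[
-\frac{\widehat{W}_1\widehat{W}_3}{\widehat{W}_2\widehat{W}_4}
=-\frac{g_0g_1\cdot g_2g_3}{g_1g_2\cdot g_3g_4}\,\exp\oint_\alpha\Sodd\,dz
=e^{V_{\sigma_j}}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are finitely many arcs, so Proposition~\ref{prop:crossratio} holds for all of them with a common~$\varepsilon$. Every $Y_j$, and hence every $X_j$, is then a well defined holomorphic map $\mathbb{H}(\varepsilon)\to\mathbb{C}^*$. Now compare Definitions~\ref{def:cycle} and~\ref{def:coordinate}. If $j$ is the interior edge of a self-folded triangle with encircling arc~$k$, then
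\[
X_j=Y_jY_k=\mathcal{S}[e^{V_{\sigma_j}}e^{V_{\sigma_k}}]=\mathcal{S}[e^{V_{\gamma_j}}].
\]
For every other arc, $X_j=Y_j$ and $\gamma_j=\sigma_j$, so the identity is Proposition~\ref{prop:crossratio} itself.
\end{proof}

\end{document}
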